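\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{subsec}[thm]{}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{construct}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newenvironment{mysubsection}[1]
{\begin{subsec}\begin{upshape}\textbf{#1.}}
{\end{upshape}\end{subsec}}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tX}{\tilde X}
\newcommand{\lra}[1]{\langle #1\rangle}
\newcommand{\llrr}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ho}{\operatorname{ho}}
\newcommand{\map}{\operatorname{map}}
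\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cosk}{\operatorname{cosk}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\vi}{v_{\mathrm{init}}}
\newcommand{\vf}{v_{\mathrm{fin}}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Obstructions, operations and Toda brackets]
{Dwyer--Kan--Smith obstructions, higher homotopy operations and Toda brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a homotopy-commutative diagram on any small pointed category, we show that
the higher homotopy operation of each order is exactly the set of cocycles
representing the corresponding Dwyer--Kan--Smith obstructions. In a stable model
category these obstructions are the values of a single long Toda bracket, modulo
its primary indeterminacy. We also give unstable versions of this result.
\end{abstract}
\maketitle

\section*{Introduction}

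A Toda bracket measures the failure of a sequence of maps with null-homotopic
composites to come from a strict chain complex (see \cite{T}, and \cite{Co} for
longer brackets). Blanc and Markl extended this idea in \cite{BMa}, using the
$W$-construction of Boardman and Vogt \cite{BV} to attach a higher homotopy
operation to a diagram $\tX$ in the homotopy category, indexed by a finite
directed category $\Gamma$. The problem of rectifying $\tX$ had been studied
earlier by Dwyer, Kan and Smith \cite{DKS1,DKS2}, by means of the Postnikov towers
of the mapping spaces. At the $n$-th stage their method gives a set $K_n(\tX)$ of
classes in a cohomology group $H^n(\Gamma;\pi_{n-1})$, one for each partial
solution.

The two theories were compared by Blanc, Johnson and Turner in
\cite[Theorem A]{BJT1}. There $\Gamma$ is a \emph{lattice} (in particular, it is
finite and has no self-maps), the non-zero part of the diagram is assumed to
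commute strictly, and only the last obstruction is considered. The conclusion is a
correspondence between the two sets of values which matches zero with zero. Since
then, Baues and Blanc have identified the first obstruction with a Baues--Wirsching
class \cite{BB}, and Blanc and Meadows have given a cochain complex for the
$k$-invariants of a simplicial category \cite{BMe}. A comparison for the
realization of $\Pi$-algebras appears in \cite{BJT2}. In \cite{BJT3}, intermediate
operations are constructed for directed categories, and are decomposed into Toda
brackets for the special class of fully reduced diagrams.

Our first result removes the three restrictions of \cite{BJT1} and determines the
correspondence completely. Let $\Gamma$ be any small pointed category, $\M$ a
pointed simplicial model category, and $\tX:\Gamma\to\ho\M$ a pointed diagram.

\begin{thma}
For every $n\geq3$, the $n$-th order operation $\llrr{\tX}_n$ is the set of all
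cocycles whose classes lie in $K_n(\tX)$. The same holds for $n=2$ if the mapping
spaces are simple, and it holds relative to any given partial rectification.
\end{thma}

If the mapping spaces are not simple, the coefficients depend on a lift of $\tX$
to their fundamental groupoids, and we fix the same lift on both sides
(\S\ref{scoef}).

Theorem A leads to a sharper question: is each of these obstructions an
\emph{ordinary} Toda bracket, of maps which can be written down from $\tX$ alone?
Assume that $\M$ is cofibrantly generated. When $\M$ is stable, $\tX$ has a
resolution $\dotsb\xrightarrow{d_2}B_1\xrightarrow{d_1}B_0$ by free diagrams in the
homotopy category $\ho(\M^\Gamma)$ of \emph{strict} diagrams, such as its bar
resolution. The augmentation gives a map $\rho:B_0\to RX$ to a cofree diagram. No
choices of homotopies are involved.

\begin{thmb}
Let $\M$ be stable. For every free resolution of $\tX$ and every $n\geq2$,
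$$
K_n(\tX)~=~\lra{\rho,d_1,\dotsc,d_n}\big/\Ind
$$
up to a sign depending only on $n$. Here $\lra{\rho,d_1,\dotsc,d_n}$ is the
$(n+1)$-fold Toda bracket in the triangulated category $\ho(\M^\Gamma)$, $\Ind$ is
its primary indeterminacy, and $H^n(\Gamma;\pi_{n-1})$ is naturally a subgroup of
$[\Sigma^{n-1}B_n,RX]/\Ind$.
\end{thmb}

The bar complex, and a bracket in the style of Cohen, also make sense unstably if
the objects of the diagram are suspensions. The group $C^n$ of cochains is then a
summand of the group containing the bracket.

\begin{thmc}
Let $\tX$ be a diagram of pointed spaces, and $n\geq2$.
\begin{enumerate}
\item[(a)] If each space is the suspension of a connected complex, then
$\llrr{\tX}_n\subseteq\lra{\rho,d_1,\dotsc,d_n}$. One set is non-empty if and only
if the other is, and one contains $0$ if and only if the other does.
\item[(b)] If for some $r\geq2$ each space is an $(r-1)$-connected complex of
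dimension $\leq2r-2$, then $\llrr{\tX}_n=\lra{\rho,d_1,\dotsc,d_n}\cap C^n$.
\item[(c)] There is a diagram of spaces for which $\llrr{\tX}_2$ is not the image,
under any homomorphism, of a classical threefold Toda bracket in any pointed model
category.
\end{enumerate}
\end{thmc}

Part (b) covers homotopy actions on spheres of dimension $\geq2$ in all orders,
although the groups $[\Sigma^{n-1}Xu,Xv]$ leave the stable range as $n$ grows. We
do not claim equality under the hypothesis of (a) alone. Part (c) shows that
Theorem B cannot hold for all model categories with the classical brackets.

\begin{remark}
Theorem A is proved by adapting Eilenberg's obstruction theory \cite{E} to the
$W$-construction. It also corrects two points in \cite{BJT1}: the correspondence
is not single-valued on cohomology classes, and the ``unreduced'' cubes cannot be
discarded (Examples \ref{egone} and \ref{egtwo}).

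The closest precedents for Theorem B concern the realization of modules. Benson,
Krause and Schwede defined obstructions for that problem using Postnikov systems
\cite[Appendix A]{BKS}, and Sagave related them to Toda brackets \cite{Sa}. For
modules over the homology of a differential graded algebra, Granja and Hollander
used a bar construction to show that these obstructions agree with those to
extending an $A_n$-module structure \cite{GH}. Section \ref{cstable} draws on
these ideas. The link with coherent diagrams in an arbitrary model category is
provided by Lemma \ref{lretract}.
\end{remark}

\begin{mysubsection}{Notation}
A \emph{pointed} category is one enriched in pointed sets; any category becomes
pointed when zero maps are adjoined. We discard the zero objects of $\Gamma$, so
that no identity is zero, and write $\OO$ for its set of objects. For $u\in\OO$ we
choose a fibrant and cofibrant $Xu\in\M$ representing $\tX u$, and regard
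$X=(Xu)_u$ as an object of $\M^\OO$. Spaces are simplicial sets, and
$I:=\Delta[1]$.
\end{mysubsection}

\begin{mysubsection}{Organization}
The operations are defined in Section \ref{cops}, and compared with the
cohomological obstructions in Section \ref{ccoh}. Section \ref{cstrict} translates
coherent lifts into filtered strict diagrams. This is used to prove Theorem B in
Section \ref{cstable}, and Theorem C in Section \ref{cunstable}.
\end{mysubsection}

\section{Coherent lifts and higher homotopy operations}\label{cops}

We begin with the pointed form of the $W$-construction (cf.\ \cite[III]{BV} and
\cite{V}). A \emph{string} is a sequence $(f_0,\dotsc,f_k)$ of arrows of $\Gamma$
for which $f_0f_1\dotsb f_k$ is defined. It is a \emph{chain} if no $f_i$ is zero
or an identity. Its \emph{length} is the number of arrows.

\begin{defn}\label{dw}
The pointed simplicial category $W$ has object set $\OO$. The simplices of
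$W(u,v)$ are words $(f_0,t_1,f_1,\dotsc,t_k,f_k)$, with $(f_0,\dotsc,f_k)$ a string
from $u$ to $v$ and $t_i\in I$, subject to these rules:
\begin{enumerate}
\item[(a)] If $t_i=0$, we may replace $f_{i-1},t_i,f_i$ by $f_{i-1}f_i$.
\item[(b)] An identity at either end may be erased along with the adjacent
parameter, and $t_i,1_w,t_{i+1}$ may be replaced by $\max(t_i,t_{i+1})$.
\item[(c)] A word containing a zero arrow is the base point.
\end{enumerate}
Words are composed by concatenating them with the parameter $1$ in between.
\end{defn}

Each chain $(f_0,\dotsc,f_k)$ indexes a $k$-cube of $W$. Its facet $t_i=0$ is
obtained by composing $f_{i-1}$ with $f_i$, and its facet $t_i=1$ is the product of
the cubes of $(f_0,\dotsc,f_{i-1})$ and $(f_i,\dotsc,f_k)$. The category $W$ is
built by freely attaching these cubes along their boundaries, in order of
dimension. The homotopy $t_i\mapsto\min(t_i,t)$ shows that $\pi_0W=\Gamma$, and
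that all components of the spaces $W(u,v)$ are contractible.

\begin{mysubsection}{Coherent lifts}\label{slifts}
Let $\C(u,v)$ be the disjoint union, over $f\in\Gamma(u,v)$, of the components of
$\tX f$ in $\map(Xu,Xv)$. These Kan complexes form a pointed simplicial category
$\C$ with $\pi_0\C=\Gamma$. All simplicial functors below are pointed and lie over
$\Gamma$.

To allow for a partial rectification, fix a set $\Lambda$ of chains which contains
every chain obtained from one of its members by passing to a consecutive
substring, or by composing two adjacent arrows (and erasing an identity, if one
results). The corresponding cubes generate a subcategory $W_\Lambda$, and we fix a
functor $x_\Lambda:W_\Lambda\to\C$. The absolute case is $\Lambda=\emptyset$.

Let $W^{(k)}$ be generated by $W_\Lambda$ and the cubes of dimension $\leq k$. A
\emph{$k$-coherent lift} of $\tX$ is a functor $x:W^{(k)}\to\C$ extending
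$x_\Lambda$.
\end{mysubsection}

\begin{mysubsection}{Coefficients}\label{scoef}
We treat two cases together. In the \emph{general case} $n\geq3$, and $\Pi\C$ is
obtained by replacing each $\C(u,v)$ by the nerve of its fundamental groupoid. In
the \emph{simple case} $n\geq2$, all components of the $\C(u,v)$ are assumed to be
simple spaces, and $\Pi\C:=\pi_0\C=\Gamma$.

Fix a functor $\tau:W\to\Pi\C$ compatible with $x_\Lambda$. In the simple case
there is exactly one. In the general case one exists if and only if $\tX$ has a
$2$-coherent lift. Note that a functor $W\to\Pi\C$ is determined by its
restriction to $W^{(1)}$. From now on all coherent lifts are taken over $\tau$.

The groups $\pi_{n-1}\C(u,v)$ form a local system on $\Pi\C(u,v)$. Its pullback to
the contractible component of $f$ in $W(u,v)$ is constant, with value $D_f$, say.
Composition gives homomorphisms $D_f\to D_{gf}$ and $D_f\to D_{fh}$, which we write
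as left and right multiplication.

Let $C^k$ be the group of functions $\varphi$ which assign to each chain
$(f_0,\dotsc,f_k)$ an element of $D_{f_0\dotsb f_k}$, and which vanish on $\Lambda$.
We extend them by zero to all strings. For $\varphi\in C^{k-1}$ set
\begin{multline*}
(\delta\varphi)(f_0,\dotsc,f_k):=f_0\,\varphi(f_1,\dotsc,f_k)
+\sum_{i=1}^k(-1)^i\varphi(f_0,\dotsc,f_{i-1}f_i,\dotsc,f_k)\\
+(-1)^{k+1}\varphi(f_0,\dotsc,f_{k-1})\,f_k\,.
\end{multline*}
The cohomology of this complex is written $H^\ast(\Gamma,\Lambda;\pi_{n-1})$, and we
omit $\Lambda$ when it is empty. As in \cite{BJT1}, we grade by the dimension of
the cube, which is one less than the degree used in \cite{BW}.
\end{mysubsection}

\begin{defn}\label{dop}
For an $(n-1)$-coherent lift $x$, let $o(x)\in C^n$ assign to each chain
$(f_0,\dotsc,f_n)$ the homotopy class of the restriction of $x$ to the boundary of
its cube. The \emph{$n$-th order operation} $\llrr{\tX}_n\subseteq C^n$ is the set
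of all such $o(x)$.
\end{defn}

Thus $o(x)=0$ exactly when $x$ extends to an $n$-coherent lift. The definition also
makes sense for $n=2$ and arbitrary $\C$, once the vertices $x(f)$ are fixed. The
values then lie in a product of fundamental groups.

\begin{lemma}\label{ldiff}
Given $\varphi\in C^{n-1}$, let $x+\varphi$ be obtained by altering $x$ on each
$(n-1)$-cube not in $\Lambda$, relative to its boundary, by the value of $\varphi$.
Then $x+\varphi$ is an $(n-1)$-coherent lift over $\tau$, and
$o(x+\varphi)=o(x)+\delta\varphi$.
\end{lemma}

\begin{proof}
The alteration does not affect the image in $\Pi\C$. Consider the facets of an
$n$-cube. For $1<i<n$, the facet $t_i=1$ is a product of two cubes of dimension
$\leq n-2$, so it is unaffected. So is the facet $t_i=0$ when $f_{i-1}f_i$ is zero
or an identity. The remaining facets $t_i=0$, and the facets $t_1=1$ and $t_n=1$,
are altered by the corresponding terms of $\delta\varphi$. The signs are their
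incidence numbers, so the formula follows from the homotopy addition theorem.
\end{proof}

\begin{example}\label{egbjt}
In the setting of \cite{BJT1}, $\Lambda$ consists of the chains with non-zero
composite, and $x_\Lambda$ is constant on each cube. Only the groups
$D_0=[\Sigma^{n-1}Xu,Xv]$ occur in $C^\ast$, so this complex does not depend on
$\tau$, and in Theorem \ref{tone} below we may take the union over all $\tau$. For
a lattice of length $n+1$, with initial vertex $\vi$ and final vertex $\vf$, we get
$$
C^n~=~\Big[\,\bigvee\Sigma^{n-1}X\vi,~X\vf\Big],
$$
with one summand for each chain of length $n+1$. The operation of \cite{BJT1}
retains only the summands of the \emph{reduced} chains, in which all adjacent
composites vanish.
\end{example}

\section{Cohomology and the Postnikov tower}\label{ccoh}

We now recall the obstructions of \cite{DKS1,DKS2}, in the pointed form used in
\cite[\S4]{BJT1}.

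\begin{mysubsection}{The $k$-invariant}
For a Kan complex $Y$, the coskeleton $PY:=\cosk_{n-1}Y$ is a Kan complex modelling
the $(n-2)$-nd Postnikov section. The map $Y\to PY$ is bijective in dimensions
$\leq n-1$. Let $EY\to\Pi Y$ be the twisted Eilenberg--Mac~Lane fibration: a
$q$-simplex of $EY$ is a $q$-simplex of $\Pi Y$, together with a normalized
$n$-cocycle on $\Delta[q]$ with coefficients in the pullback of $\pi_{n-1}Y$. It
has a zero section.

The $k$-invariant $\kappa:PY\to EY$ sends a $q$-simplex, that is, a map
$\sk_{n-1}\Delta[q]\to Y$, to its obstruction cocycle. The composite $Y\to PY\to EY$
lands in the zero section. The functors $P$, $\Pi$ and $E$ preserve finite
products, so we may apply them to the mapping spaces of $\C$ and obtain a functor
$\kappa:P\C\to E\C$ of pointed simplicial categories over $\Pi\C$.
\end{mysubsection}

The obstruction group of Dwyer, Kan and Smith is defined by homotopy classes of
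functors into $E\C$. It agrees with the group of \S\ref{scoef}:

\begin{lemma}\label{lem}
Consider functors $z:W\to E\C$ over $\tau$ which are zero on $W_\Lambda$. Their
homotopy classes, over $\tau$ and relative to $W_\Lambda$, correspond bijectively
to the elements of $H^n(\Gamma,\Lambda;\pi_{n-1})$. If $z$ is zero on $W^{(n-1)}$,
its class is represented by its restriction to the $n$-cubes.
\end{lemma}

\begin{proof}
We may construct and deform such functors one cube at a time, and the fibers of
$E\C\to\Pi\C$ have homotopy only in degree $n$. Hence $z$ can be deformed to be
zero on $W^{(n-1)}$. Its restriction to the $n$-cubes is then a cochain $\varphi$,
and every cochain comes from a functor on $W^{(n)}$. Inspecting facets as in Lemma
\ref{ldiff}, we see that the obstruction to extending over the $(n+1)$-cubes is
$\delta\varphi$. There are no further obstructions.

Similarly, a homotopy between two such functors can be made constant on
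$W^{(n-2)}$. Its restriction to the $(n-1)$-cubes is a cochain $\varphi'\in C^{n-1}$,
which can be prescribed arbitrarily. It extends over $W$ exactly when the two
cocycles differ by $\delta\varphi'$, with the appropriate orientation.
\end{proof}

\begin{defn}
The \emph{Dwyer--Kan--Smith obstruction} of a functor $y:W\to P\C$ over $\tau$,
compatible with $x_\Lambda$, is the class
$[\kappa y]\in H^n(\Gamma,\Lambda;\pi_{n-1})$. The set of all these classes is
$K_n(\tX)$.
\end{defn}

The precise form of Theorem A is the following.

\begin{thm}\label{tone}
In either case of \S\ref{scoef},
$$
\llrr{\tX}_n~=~\{\varphi\in C^n~:~\delta\varphi=0\text{ and }[\varphi]\in K_n(\tX)\}.
$$
Thus $\varphi\mapsto[\varphi]$ maps $\llrr{\tX}_n$ onto $K_n(\tX)$, and its fibers
are the cosets of $\delta C^{n-1}$. In particular, $0\in K_n(\tX)$ if and only if
$\tX$ has an $n$-coherent lift.
\end{thm}

\begin{proof}
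Since $\C\to P\C$ is bijective in dimensions $\leq n-1$, the restriction of any $y$
to $W^{(n-1)}$ comes from a unique $(n-1)$-coherent lift $x$. Conversely, every $x$
arises in this way. Indeed, its image in $P\C$ extends over the remaining cubes
because $\pi_jP\C=0$ for $j\geq n-1$, and the extension lies over $\tau$ because it
does so on $W^{(1)}$.

Given such a pair, $\kappa y$ is zero on $W^{(n-1)}$. On an $n$-cube, $y$ amounts to
a map $\sk_{n-1}I^n\to\C(u,v)$ extending $x|_{\partial I^n}$, and $\kappa y$ is the
simplicial obstruction cocycle of this map. By the homotopy addition theorem, its
value on the fundamental class of $(I^n,\partial I^n)$ is the class of
$x|_{\partial I^n}$. Lemma \ref{lem} now shows that $o(x)$ is a cocycle representing
$[\kappa y]$. Hence $\llrr{\tX}_n$ maps onto $K_n(\tX)$, and it is closed under
adding coboundaries by Lemma \ref{ldiff}.
\end{proof}

The next two examples lie in the setting of Example \ref{egbjt}, with $n=2$.

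\begin{example}\label{egone}
Let $\Gamma$ consist of three composable arrows with both adjacent composites zero,
and take the diagram $S^1\to\ast\to S^2\xrightarrow{=}S^2$. Then
$C^1\cong C^2\cong\Z$ and $\delta$ is an isomorphism. So $K_2(\tX)=\{0\}$, while
$\llrr{\tX}_2=\Z$. A cohomology class therefore does not determine a value of the
operation, as is asserted of the map $\Phi_n$ in \cite[\S4]{BJT1}. The function
goes in the other direction.
\end{example}

\begin{example}\label{egtwo}
Let $\Gamma$ consist of a commuting square $gh=g'h'\neq0$, followed by an arrow $f$
with $fg=fg'=0$. This lattice has no reduced chain of length $3$, so the operation
of \cite{BJT1} lies in the trivial group. Send the square to the inclusions
$S^1\subset D^2_{\pm}\subset S^2$ of the equator and the hemispheres, and $f$ to the
identity of $S^2$.

Then $C^1=\pi_2S^2$, indexed by $(f,gh)$, and $\delta$ embeds it diagonally in
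$C^2=\pi_2S^2\oplus\pi_2S^2$. The two coordinates of $o(x)$ compare a chosen
null-homotopy of the equator with the two hemispheres, so they differ by a
generator. Hence the obstruction generates $H^2\cong\Z$, and the unreduced chains
cannot be omitted.
\end{example}

\section{Filtered strict diagrams}\label{cstrict}

For the rest of the paper $\Lambda=\emptyset$ and $\M$ is cofibrantly generated.
In this section we impose no condition over $\tau$, and none on the objects $Xu$.

\begin{mysubsection}{Free and cofree diagrams}\label{sfree}
Let $\M^\Gamma$ be the category of pointed functors $\Gamma\to\M$, with objectwise
weak equivalences and fibrations. The forgetful functor $U:\M^\Gamma\to\M^\OO$ has
a left adjoint $F$ and a right adjoint $R$:
$$
FA(v)=\bigvee_{0\neq f:u\to v}A(u),\qquad RA(u)=\prod_{0\neq f:u\to v}A(v).
$$
The functor $U$ is both left and right Quillen, and we use the same letters for the
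derived functors. For $Y\in\ho(\M^\Gamma)$, the object $UY$ carries a
$\Gamma$-diagram in $\ho\M$. Maps of such diagrams will be called
\emph{equivariant}, and their set is denoted by $\Hom_\Gamma$. Maps $FA\to Y$ in
$\ho(\M^\Gamma)$, maps $A\to UY$, and equivariant maps $UFA\to UY$ all correspond
bijectively.

Let $L_0:=X$. For $k\geq1$, let $L_k(v)$ be the wedge of copies of $Xu$ indexed by
the chains $(f_1,\dotsc,f_k)$ from $u$ to $v$, for all $u$. Set $B_k:=FL_k$. The
summands of $UB_k$ are indexed by symbols $[f_0|f_1,\dotsc,f_k]$ with $f_0\neq0$.
Separating those for which $f_0$ is an identity from the others gives
$$
UB_k~=~L_k\vee L_{k+1}.
$$
We write $s:X\to UB_0$ for the first inclusion. Let $a:UB_0\to X$ be given by
$\tX f_0$ on the summand $[f_0]$, and let $\rho:B_0\to RX$ be its adjoint.
\end{mysubsection}

The following is a filtered form of Vogt's homotopy colimit \cite{V}.

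\begin{construct}\label{cz}
Set $Z_0:=B_0$. Given a $(k-1)$-coherent lift $x$, we obtain $Z_k=Z_k(x)$ from
$Z_{k-1}$ by attaching $I^k_+\wedge B_k$ along a map
$\alpha_k:\partial I^k_+\wedge B_k\to Z_{k-1}$ in $\M^\Gamma$. To describe it, we use
$[f_0|t_1,f_1,\dotsc,t_k,f_k|\xi]$ as shorthand for a point of this cell, with
$\xi$ in $X$.
\begin{enumerate}
\item[(a)] On the facet $t_i=0$, compose $f_{i-1}$ with $f_i$.
\item[(b)] On the facet $t_i=1$, send the point to
$$
[f_0|t_1,f_1,\dotsc,f_{i-1}|\,x(f_i,t_{i+1},\dotsc,f_k)\xi].
$$
\end{enumerate}
Zero arrows and identities produced by (a) are treated as in Definition \ref{dw},
except that an identity in the position $f_0$ is not erased. These formulas agree
on intersections of facets because $x$ is a functor on $W^{(k-1)}$. If $x$ is
$k$-coherent, the formula
$$
\ve[f_0|t_1,\dotsc,f_j|\xi]~:=~x(f_0,t_1,\dotsc,f_j)\xi\qquad(j\leq k)
$$
defines a map $\ve:UZ_k\to X$ extending $a$. In particular $\ve s=1$.
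\end{construct}

\begin{lemma}\label{lretract}
Let $x$ be $(k-1)$-coherent, with $k\geq1$. Let $H_k\subseteq UZ_k$ be the union of
$UZ_{k-1}$ and the cell $I^k_+\wedge L_k$ on which $f_0$ is an identity.
\begin{enumerate}
\item[(a)] The map $s:X\to H_k$ is an acyclic cofibration, and the formula for
$\ve$ defines a left inverse $H_k\to X$.
\item[(b)] Every homotopy class $e:UZ_k\to X$ with $es=1$ is the class of $\ve$ for
some $k$-coherent extension of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $H_0:=X$. To pass from $H_{j-1}$ to $H_j$ we add two cells for each chain
$(f_1,\dotsc,f_j)$, namely $[f_1|t_2,\dotsc,f_j|\xi]$ and
$[1|t_1,f_1,\dotsc,f_j|\xi]$. The first is the facet $t_1=0$ of the second, and all
other facets of the second lie in $H_{j-1}$. So $H_{j-1}\to H_j$ is a pushout of
$\sqcap_+\wedge L_j\to I^j_+\wedge L_j$, where $\sqcap$ is the union of those other
facets. This is an acyclic cofibration. The map $\ve$ is defined on $H_k$ because
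$x(1,t_1,f_1,\dotsc,f_k)=x(f_1,t_2,\dotsc,f_k)$.

(b) We obtain $UZ_k$ from $H_k$ by attaching $I^k_+\wedge L_{k+1}$. Pushing out
along $\ve:H_k\to X$ gives a map
$$
UZ_k~\longrightarrow~V:=X\cup(I^k_+\wedge L_{k+1})
$$
under $X$. It is a weak equivalence, being the pushout of a weak equivalence
between cofibrant objects along a cofibration \cite[13.1.2]{H}. On the summand of
a chain $(f_0,\dotsc,f_k)$, the attaching map in $V$ is adjoint to the restriction
of $x$ to the boundary of the cube of that chain. So strict retractions $V\to X$
are the same as $k$-coherent extensions of $x$, and the composite $UZ_k\to V\to X$
is then $\ve$. Finally, $X\to V$ is a cofibration and $X$ is fibrant, so by
homotopy extension $e$ is represented by a strict retraction.
\end{proof}

This yields a criterion for coherence which makes no mention of cubes.

\begin{prop}\label{pcrit}
Let $m\geq1$. The diagram $\tX$ has an $m$-coherent lift if and only if there are
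maps $Y_0\xrightarrow{i_1}\dotsb\xrightarrow{i_m}Y_m$ in $\ho(\M^\Gamma)$, and maps
$s_0:X\to UY_0$ and $e_m:UY_m\to X$ in $\ho(\M^\OO)$, such that the induced maps
$s_k:X\to UY_k$ and $e_k:UY_k\to X$ satisfy:
\begin{enumerate}
\item[(i)] $e_0\circ Y_0(f)\circ s_0=\tX f$ for every arrow $f$;
\item[(ii)] $Ui_{k+1}=s_{k+1}e_k$ for $0\leq k<m$.
\end{enumerate}
\end{prop}

\begin{proof}
Given a lift, take $Y_k=Z_k$ and $e_m=\ve$. Condition (ii) follows from Lemma
\ref{lretract}(a), since $UZ_k\subseteq H_{k+1}$.

For the converse we may take each $Y_k$ fibrant. By (i), $e_ks_k=1$. We construct
a $k$-coherent lift $x$ and a map $\psi_k:Z_k(x)\to Y_k$ with $U\psi_k\circ s=s_k$
and $e_k\circ U\psi_k=\ve$. For $k=0$, take any $x$ and let $\psi_0$ be adjoint to
$s_0$.

Given $\psi_k$ with $k<m$, condition (ii) shows that the adjoint of
$i_{k+1}\psi_k\alpha_{k+1}$ is homotopic to the restriction of
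$s_{k+1}\circ\ve\circ U\alpha_{k+1}$ to $\partial I^{k+1}_+\wedge L_{k+1}$. This
extends over $I^{k+1}_+\wedge L_{k+1}$, because $\ve$ extends over $H_{k+1}$. Hence
$i_{k+1}\psi_k$ extends to a map $\psi_{k+1}:Z_{k+1}\to Y_{k+1}$. Now apply Lemma
\ref{lretract}(b) to $e_{k+1}\circ U\psi_{k+1}$.
\end{proof}

\section{Toda brackets and the stable case}\label{cstable}

We use Cohen's definition of long brackets \cite{Co}, with each stage of the
filtration required to be a mapping cone. In a triangulated category this is, up to
sign, the bracket of \cite[Appendix A]{Sh}; see \cite[\S5]{CF}. Other unstable
variants are discussed in \cite{OO}.

\begin{defn}\label{dtoda}
Let $\rho:B_0\to Q$ and $d_k:B_k\to B_{k-1}$ ($1\leq k\leq n$) be maps in the
homotopy category of a pointed model category, with $n\geq2$. Put $Y_0:=B_0$ and
$q_0:=1$. A \emph{defining system} consists of cofibration sequences
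$$
\Sigma^{k-1}B_k\xrightarrow{g_k}Y_{k-1}\xrightarrow{i_k}Y_k\xrightarrow{q_k}\Sigma^kB_k
\qquad(1\leq k\leq n-1),
$$
a map $g_n:\Sigma^{n-1}B_n\to Y_{n-1}$, and a map $e:Y_{n-1}\to Q$ restricting to
$\rho$, such that $q_{k-1}g_k=\Sigma^{k-1}d_k$ for $1\leq k\leq n$. The \emph{Toda
bracket} $\lra{\rho,d_1,\dotsc,d_n}\subseteq[\Sigma^{n-1}B_n,Q]$ is the set of all
values $eg_n$.

In the stable case, the \emph{primary indeterminacy} is the subgroup
$$
\Ind~:=~\rho\circ[\Sigma^{n-1}B_n,B_0]~+~[\Sigma^{n-1}B_{n-1},Q]\circ\Sigma^{n-1}d_n\,.
$$
The bracket is a union of its cosets, since we may add to $g_n$ any map factoring
through $Y_0$, and to $e$ any map factoring through $q_{n-1}$.
\end{defn}

For us $Q=RX$. We regard $e$ as a map $UY_{n-1}\to X$ extending $a$, write $e_k$
for its restriction to $UY_k$, and regard the value as the map
$e\circ Ug_n:\Sigma^{n-1}UB_n\to X$.

\begin{mysubsection}{The bar complex}\label{sbar}
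Suppose that each $Xu$ is a suspension, with a chosen equivalence
$Xu\simeq S^1\wedge X'u$. This is no restriction if $\M$ is stable. The diagrams
$B_k$ of \S\ref{sfree} are then suspensions $S^1\wedge B'_k$. The mapping spaces
are loop spaces, so we are in the simple case.

For $i<k$, let $\partial_i:B_k\to B_{k-1}$ compose $f_i$ with $f_{i+1}$ in
$[f_0|f_1,\dotsc,f_k]$; it is zero on a summand if the result does not index a
summand of $B_{k-1}$. Let $\partial_k$ delete $f_k$ and apply $\tX f_k$. The
\emph{bar complex} has $d_k:=\partial_0-\partial_1+\dotsb+(-1)^k\partial_k$.

There is a splitting $\partial I^k_+\wedge S^1\simeq S^1\vee S^k$. Its second
inclusion $\gamma_k$ is adjoint to the map sending $p\in\partial I^k$ to the loop
$\omega_p\omega_0^{-1}$, where $\omega_p$ is the circle over $p$. We have a
cofibration sequence
$$
S^k\xrightarrow{\gamma_k}\partial I^k_+\wedge S^1\longrightarrow I^k_+\wedge S^1.
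$$
Composition with $\gamma_n$ is the usual translation isomorphism from $\pi_{n-1}$
of any component of $\map(Xu,Xv)$ to $[\Sigma^{n-1}Xu,Xv]$. It identifies $C^n$ with
the second factor of
$$
[\Sigma^{n-1}B_n,RX]~=~[\Sigma^{n-1}L_n,X]\times[\Sigma^{n-1}L_{n+1},X].
$$
\end{mysubsection}

\begin{lemma}\label{lstandard}
Let $x$ be $k$-coherent, and put $g_j:=\alpha_j\circ(\gamma_j\wedge B'_j)$ for
$1\leq j\leq k+1$. With suitable orientations of the spheres $S^j$:
\begin{enumerate}
\item[(a)] $Z_j$ is the cofiber of $g_j$, and $q_{j-1}g_j=\Sigma^{j-1}d_j$;
\item[(b)] $\ve\circ Ug_{k+1}$ vanishes on $\Sigma^kL_{k+1}$.
\end{enumerate}
For $k=n-1$, the $Z_j$, $g_j$ and $\ve$ form a defining system with value
$(0,\pm o(x))$, where the sign depends only on $n$.
\end{lemma}

\begin{proof}
The first claim of (a) follows from the cofibration sequence of \S\ref{sbar}, and
$g_1=\pm(\partial_0-\partial_1)$ by construction. For $j\geq2$, the map $q_{j-1}$ is,
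up to sign, the collapse of $Z_{j-2}$. The attaching map $\alpha_j$ sends into
$Z_{j-2}$ all faces of codimension two, and all facets $t_i=1$ with $i<j$. Hence
$q_{j-1}g_j$ is the signed sum of the contributions of the other facets. The facet
$t_i=0$ contributes $(-1)^i\Sigma^{j-1}\partial_{i-1}$, and the facet $t_j=1$
contributes $(-1)^{j+1}\Sigma^{j-1}\partial_j$, up to a common sign. The sum is
$\pm\Sigma^{j-1}d_j$, and we orient the spheres successively to remove the sign.

On the summand $L_{k+1}$, the map $\ve\circ U\alpha_{k+1}$ extends over the cube by
Lemma \ref{lretract}(a), which gives (b). On the summand $L_{k+2}$ it is adjoint to
the restrictions of $x$ to the boundaries of the $(k+1)$-cubes. This gives the last
assertion.
\end{proof}

We suppress this sign from now on. For the rest of the section $\M$ is stable.

\begin{defn}\label{dres}
A \emph{free resolution} of $\tX$ is a chain complex $(B_\ast,d)$ in
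$\ho(\M^\Gamma)$ with $B_k=FA_k$, together with an equivariant map $a:UB_0\to X$,
such that $\dotsb\to UB_1\to UB_0\to X\to0$ is split exact in $\ho(\M^\OO)$. The
splitting need not be equivariant. We write $\rho:B_0\to RX$ for the adjoint of
$a$, and $\Omega_{k+1}\subseteq UB_k$ for the kernel of the outgoing map. Thus
$UB_k\cong\Omega_{k+1}\oplus\Omega_k$, with $\Omega_0=X$, and each $\Omega_k$ is a
$\Gamma$-diagram in $\ho\M$.
\end{defn}

The bar complex is a free resolution, with contraction
$[f_0|f_1,\dotsc]\mapsto[1|f_0,f_1,\dotsc]$. In that case $d_k$ restricts to an
isomorphism $L_k\cong\Omega_k$. By the usual argument, any two free resolutions are
related by a chain map over $\tX$, which is unique up to chain homotopy.

\begin{mysubsection}{Cohomology from a resolution}\label{sembed}
For the bar complex we have $C^k=\Hom_\Gamma(\Sigma^{n-1}UB_{k+1},X)$, with $\delta$
dual to $d$. Hence for \emph{any} free resolution
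$$
H^n(\Gamma;\pi_{n-1})~=~\Hom_\Gamma(\Sigma^{n-1}\Omega_{n+1},X)\big/N,
$$
where $N$ consists of the restrictions of equivariant maps $\Sigma^{n-1}UB_n\to X$.

On the other hand, restriction from $[\Sigma^{n-1}B_n,RX]=[\Sigma^{n-1}UB_n,X]$ to
$[\Sigma^{n-1}\Omega_{n+1},X]$ is onto, and its kernel is the second term of $\Ind$.
The first term of $\Ind$ consists of all the equivariant maps, because $B_n$ is
free and $a$ is a split epimorphism. Therefore
$$
[\Sigma^{n-1}B_n,RX]/\Ind~=~[\Sigma^{n-1}\Omega_{n+1},X]/N~\supseteq~H^n(\Gamma;\pi_{n-1}).
$$
This is the embedding of Theorem B.
\end{mysubsection}

\begin{lemma}\label{lsplit}
Suppose given, for a free resolution, the first $k$ cofibration sequences of
Definition \ref{dtoda}, and a map $e_k:UY_k\to X$ extending $a$. Then
$$
UY_k~\cong~X\oplus\Sigma^k\Omega_{k+1},
$$
where $e_k$ is the first projection, and $Uq_k$ restricts on the second summand to
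its inclusion in $\Sigma^kUB_k$. If $k\geq1$, the inclusion $\sigma$ of the first
summand is equivariant, and is the kernel of $Uq_k$. For every $k$, a map into
$UY_k$ is determined by its composites with $e_k$ and $Uq_k$.
\end{lemma}

\begin{proof}
This is clear for $k=0$; assume it for $k-1$. Since $e_{k-1}$ extends over $UY_k$,
it annihilates $Ug_k$, which therefore lands in the summand $\Sigma^{k-1}\Omega_k$.
As $q_{k-1}g_k=\Sigma^{k-1}d_k$, the map $Ug_k$ is the split epimorphism
$\Sigma^{k-1}UB_k\to\Sigma^{k-1}\Omega_k$ followed by the inclusion of that summand.
Its cofiber is thus $X\oplus\Sigma^k\Omega_{k+1}$, with $X$ the kernel of $Uq_k$.
Since $e_k$ is the identity on $X$, we may take its kernel as the complement.

The equivariant map $UB_0\to UY_k$ equals $\sigma a$. Since $a$ is equivariant and a
split epimorphism, $\sigma$ is equivariant too.
\end{proof}

Given a defining system, let $\theta:\Sigma^{n-1}\Omega_{n+1}\to X$ be the
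restriction of its value. The restriction of $Ug_n$ to $\Sigma^{n-1}\Omega_{n+1}$ is
annihilated by $Uq_{n-1}$, so it equals $\sigma\theta$. As $\sigma$ is an equivariant
split monomorphism, $\theta$ is equivariant. Thus the value, taken modulo $\Ind$, is
the class $[\theta]\in H^n(\Gamma;\pi_{n-1})$. For the system of Lemma
\ref{lstandard} this class is $[o(x)]$, since the component of
$d_{n+1}|_{L_{n+1}}$ in the summand $L_{n+1}$ of $UB_n$ is the identity.

\begin{prop}\label{pcompare}
Let $B_\ast$ and $\hat B_\ast$ be free resolutions of $\tX$. For every defining
system for $B_\ast$, there is one for $\hat B_\ast$ with the same class in
$H^n(\Gamma;\pi_{n-1})$. If $\hat B_\ast$ is the bar complex, the latter may be taken
to be the system of an $(n-1)$-coherent lift.
\end{prop}

\begin{proof}
Choose a chain map $\beta:\hat B_\ast\to B_\ast$ over $\tX$. For $k\leq n-1$ we
construct $\hat Y_k$ and maps $\psi_k:\hat Y_k\to Y_k$, compatible with the maps $i_k$
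and satisfying $q_k\psi_k=\Sigma^k\beta_k\circ\hat q_k$. We start with
$\psi_0=\beta_0$.

Given $\psi_k$, put $\hat e_k:=e_k\circ U\psi_k$. This extends $\hat a$, so Lemma
\ref{lsplit} applies to $\hat Y_k$. Since $\hat B_{k+1}=F\hat A_{k+1}$ is free, there
is a unique map $\hat g_{k+1}:\Sigma^k\hat B_{k+1}\to\hat Y_k$ such that
\begin{equation}\tag{$\ast$}
\hat q_k\hat g_{k+1}=\Sigma^k\hat d_{k+1}
\quad\text{and}\quad
\hat e_k\circ U\hat g_{k+1}\text{ vanishes on }\Sigma^k\hat A_{k+1}.
\end{equation}
The difference
$$
\Delta_k~:=~\psi_k\hat g_{k+1}-g_{k+1}\circ\Sigma^k\beta_{k+1}
$$
is annihilated by $q_k$, because $\beta$ is a chain map.

If $k<n-1$, then $e_k\circ Ug_{k+1}=0$, since $e_k$ extends over $UY_{k+1}$. So the
adjoint $\Sigma^k\hat A_{k+1}\to UY_k$ of $\Delta_k$ is annihilated by $e_k$ as well,
and $\Delta_k=0$ by Lemma \ref{lsplit}. Let $\hat Y_{k+1}$ be the cofiber of
$\hat g_{k+1}$, and complete $(\Sigma^k\beta_{k+1},\psi_k)$ to a map of triangles to
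obtain $\psi_{k+1}$.

For $k=n-1$ we have a defining system for $\hat B_\ast$. Its value differs from the
pullback along $\beta_n$ of the given value by $e\circ U\Delta_{n-1}$. By Lemma
\ref{lsplit}, $U\Delta_{n-1}=\sigma\circ e\circ U\Delta_{n-1}$, so this difference is
equivariant. Its restriction lies in $N$, and the two classes agree.

Now let $\hat B_\ast$ be the bar complex, and suppose inductively that
$\hat Y_k=Z_k(x)$ for a $(k-1)$-coherent lift $x$. Since $\hat e_ks=1$, Lemma
\ref{lretract}(b) gives a $k$-coherent extension of $x$ with $\ve=\hat e_k$. (For
$k=0$ take any $0$-coherent lift.) By Lemma \ref{lstandard}, the attaching map
defined by this extension satisfies $(\ast)$, so it is $\hat g_{k+1}$. We may
therefore take $\hat Y_{k+1}=Z_{k+1}(x)$ and continue.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem \ref{tone}, $K_n(\tX)$ consists of the classes $[o(x)]$. Each of these is
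the class of a defining system for the bar complex, by Lemma \ref{lstandard}, and
hence of one for the given resolution, by Proposition \ref{pcompare}. Conversely,
the last assertion of that Proposition shows that the class of any defining system
has the form $[o(x)]$.
\end{proof}

\begin{example}
Suppose that the cyclic group $G=\langle c\rangle$ of order $m$ acts up to homotopy
on a spectrum $X$. Let $T:FX\to FX$ be adjoint to $\tX c$ followed by the inclusion
of the summand $[c^{-1}]$, and put $S:=1+T+\dotsb+T^{m-1}$. Take $B_k=FX$ for all
$k$, with differentials $1-T$ and $S$ alternately. The automorphism of $UFX$ given
by $\tX g$ on the summand $[g]$ identifies this complex with the periodic
resolution of $\Z$ over $\Z G$, tensored with $X$. So it is a free resolution, and
the $n$-th obstructions to realizing the action, which lie in the group cohomology
$H^{n+1}(G;[\Sigma^{n-1}X,X])$, form the set
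$$
\lra{\rho,\,1-T,\,S,\,1-T,\,S,\dotsc}\big/\Ind
$$
for the $(n+1)$-fold bracket of spectra with $G$-action.
\end{example}

\section{Diagrams of spaces}\label{cunstable}

Now let $\M$ be the category of pointed spaces. In parts (a) and (b) of Theorem C
each $Xu$ is the suspension of a connected complex; in (b) this follows from the
Freudenthal theorem. We use the bar complex of \S\ref{sbar}. Lemma \ref{lstandard}
already gives
$$
\llrr{\tX}_n~\subseteq~\lra{\rho,d_1,\dotsc,d_n}\cap C^n.
$$
For a defining system, write $s_k:X\to UY_k$ for the map induced by $s$.

\begin{lemma}\label{lwedge}
For any defining system and $0\leq k\leq n-1$, the map
$$
(s_k,Ug_{k+1}):~X\vee\Sigma^kL_{k+1}~\longrightarrow~UY_k
$$
is a weak equivalence.
\end{lemma}

\begin{proof}
Applying $\Sigma^\infty$ gives a defining system for the bar resolution of
$\Sigma^\infty\tX$. Recall that stably $d_{k+1}$ maps $L_{k+1}$ isomorphically onto
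$\Omega_{k+1}$. So in the decomposition of Lemma \ref{lsplit}, the stabilization of
our map is a triangular matrix with isomorphisms on the diagonal. The map is thus
objectwise a homology isomorphism. Its source and target are objectwise simply
connected, so Whitehead's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem C(a)]
Take a defining system, and set $m:=n-1$. If its value is zero, extend $e$ over the
cofiber $Y_n$ of $g_n$, and set $m:=n$ instead. For $k<m$, both $Ui_{k+1}$ and
$s_{k+1}e_k$ restrict to $s_{k+1}$ on $X$, and both annihilate $Ug_{k+1}$. By Lemma
\ref{lwedge} they are equal. This is condition (ii) of Proposition \ref{pcrit}, and
(i) holds because $e_0=a$.

Thus $\tX$ has an $m$-coherent lift. For $m=n-1$ this says that $\llrr{\tX}_n$ is
non-empty, and for $m=n$ that it contains $0$. The converse implications follow from
the inclusion above.
\end{proof}

\begin{proof}[Proof of Theorem C(b)]
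Take a defining system whose value lies in $C^n$. Then $e_k\circ Ug_{k+1}$ vanishes
on $\Sigma^kL_{k+1}$ for all $k\leq n-1$: for $k=n-1$ this is the hypothesis, and
otherwise $e_k$ extends over $UY_{k+1}$.

We claim that a map $\Sigma^kL_{k+1}\to UY_k$ is determined by its composites with
$e_k$ and $Uq_k$. This is trivial for $k=0$. For $k\geq1$, Lemma \ref{lwedge}
identifies $(e_k,Uq_k)$ with the composite
$$
X\vee\Sigma^kL_{k+1}~\longrightarrow~X\times\Sigma^kL_{k+1}
~\xrightarrow{1\times\Sigma^kd_{k+1}}~X\times\Sigma^kUB_k\,.
$$
The second map has a left inverse, given by the projection $UB_k\to L_{k+1}$. The
first is $(2r+k-1)$-connected, while $\Sigma^kL_{k+1}$ has dimension at most
$2r+k-2$. The claim follows.

Suppose now that the first $k$ cofibration sequences have been identified with
those of $Z_k(x)$, for a $(k-1)$-coherent lift $x$. By Lemma \ref{lretract}(b),
extend $x$ so that $\ve=e_k$; for $k=0$ take any $0$-coherent lift. By Lemma
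\ref{lstandard} and the claim, $g_{k+1}$ has the same adjoint as the attaching map
defined by this extension, so the two maps are equal. If $k<n-1$, their cofibration
sequences are then isomorphic, and the induction continues. At $k=n-1$ we find that
the given system is that of an $(n-1)$-coherent lift $x$, so its value is $o(x)$.
\end{proof}

\begin{proof}[Proof of Theorem C(c)]
Let $\Gamma$ be generated by $f:u\to v$ and $c:v\to v$, with $c^2=1$ and $cf=f$, and
with zero maps adjoined. Let $G$ be the alternating group $A_4$. Put $Xu=S^0$, let
$Xv=BG$ be the nerve of $G$, and let $\tX c$ be the identity.

The pointed mapping space $\map(BG,BG)$ is discrete, and $\map(S^0,BG)=BG$ has a
single vertex. So a $1$-coherent lift is just an element $g\in G$, its value on the
edge $(c,f)$. The only chains of length $3$ are $(c,c,c)$, which contributes the
trivial group, and $(c,c,f)$. On the square of the latter, the edges $t_2=0$ and
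$t_1=1$ are consecutive and both map to $g$, while the other two edges are constant.
Hence $\llrr{\tX}_2=\{g^2:g\in G\}$. This set consists of the identity and the eight
$3$-cycles.

A classical threefold Toda bracket in a pointed model category is a double coset in
the group containing it (see \cite[\S1]{BJT3}), and so is its image under a
homomorphism. A double coset containing $1$ is a product $HH'$ of two subgroups. If
$HH'=\llrr{\tX}_2$, then $H$ and $H'$ contain no involution, so they must be
distinct subgroups of order $3$. Let $V\subset G$ be the Klein four-group, and take
$1\neq h\in H$. Since $H'$ maps onto $G/V$, there is an $h'\in H'$ with $hh'\in V$,
and $hh'\neq1$ because $H\cap H'=1$. Thus $HH'$ contains an involution, which is a
contradiction.
\end{proof}

\end{document}
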